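\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\UU}{{\rm U}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\brep}[1]{\overline{\mathbf{#1}}}
\def\heavy{{[3]}}
\def\light{{[12]}}

\begin{document}

\title{Flavor deconstruction and the price \\ of avoiding the vector leptoquark}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kobayashi and Maskawa asked how many fields are needed to violate CP. I ask a similar question about flavor deconstruction, whose semi-simple embedding is expected to imply a TeV-scale vector leptoquark, $U_1$. This expectation rests on a short list of gauge groups with a fixed set of chiral fermions. I consider instead any anomaly-free gauge group without diquark couplings, and extra quarks and leptons with arbitrary electroweak charges. I prove that the $U_1$ is unavoidable if there are fewer than ten extra non-sterile Weyl fermions. The bound is sharp: below twelve, exactly one fermion content evades the leptoquark. If the right-handed top is also embedded and $\UU(2)^5$ is accidental, the third family must then be trinified. I also find all the alternatives to the $U_1$ for any number of vector-like copies of the known fermions, and construct a deconstructed model with quantised hypercharge and no leptoquark at any scale.
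\end{abstract}

\section{Introduction}

The 1973 paper of Kobayashi and Maskawa~\cite{KM} is a counting argument. It shows that the electroweak theory with four quarks and minimal field content cannot violate CP, and then looks for the additions that remove the obstruction. The same strategy is useful whenever a prediction depends on an assumed list of fields.

One such prediction concerns {\em flavor deconstruction}, the idea that at high energies different families couple to different gauge fields~\cite{LiMa,PS3}. In this framework the approximate $\UU(2)^5$ symmetry of the Yukawa couplings of the Standard Model (SM)~\cite{U2} arises accidentally. In his review of the subject, Isidori~\cite{Isidori} stresses that the viable models with a semi-simple embedding share a TeV-scale vector leptoquark, $U_1\sim(\rep3,\rep1)_{2/3}$, due to Pati-Salam unification~\cite{PS} of the third family.

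This conclusion comes from the analysis of Davighi and Isidori~\cite{DI}. They deconstruct $\SU(2)_L$, $\UU(1)_{B-L}$ and $\UU(1)_R$, and find four candidate groups, two of which survive their flavor and naturalness criteria. They assume that the only chiral fermions are the 48 of the SM with right-handed neutrinos, whose semi-simple gauge algebras were listed in Ref.~\cite{AGT}. Other fermion contents can be examined by computer, one at a time~\cite{GRT}. Deconstructed models without a light leptoquark do exist, but they leave abelian factors acting on the third family~\cite{FK,DS,BI}, or postpone their embedding by means of compositeness~\cite{Comp}.

Data do not force the assumption on the fermion content. New fermions may be chiral under the extended group and vector-like under the SM. In this paper I allow for such fermions and make no ansatz for the gauge group. I determine how many of them are needed to avoid the $U_1$, and what takes its place. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:model} turns the minimal exception into a model.

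\section{Accidental flavor symmetries and semi-simple embeddings}
\label{sec:results}

Let $K$ be the compact gauge group of the first layer of new physics. It contains the SM group, and only its Lie algebra matters here. All fermions are written as left-handed Weyl fields. A family consists of
\be
q=(\rep3,\rep2)_{1/6},\quad u^c=(\brep3,\rep1)_{-2/3},\quad d^c=(\brep3,\rep1)_{1/3},\quad
\ell=(\rep1,\rep2)_{-1/2},\quad e^c=(\rep1,\rep1)_{1}.
\label{eq:family}
\ee

\subsection{The hypotheses}

\begin{enumerate}
\item[I.] {\em Matter content.}\\
The fermions form an anomaly-free representation $\cV$ of $K$. Under the SM,
\be
\cV = 3\times(q\oplus u^c\oplus d^c\oplus\ell\oplus e^c)\ \oplus\ X\ \oplus\ \text{sterile fields},
\qquad N\equiv\dim X .
\ee
The representation $X$ contains no SM singlet, and all its states can be given SM-invariant masses. They are color singlets, triplets or antitriplets, with arbitrary isospin and hypercharge. The number of sterile fields is also arbitrary.

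\item[II.] {\em No diquark couplings.}\\
No generator of $K$ has a matrix element between a color triplet and an antitriplet.

\item[III.] {\em Semi-simple embedding.}\\
The third-family doublet $q_3$ lies in an irreducible multiplet $\cQ$ of $K$ that is neutral under all abelian factors.

\item[IV.] {\em Flavor non-universality.}\\
The multiplet $\cQ$ contains no other copy of $q$.
\end{enumerate}

Hypothesis II removes the couplings responsible for proton decay in $\SU(5)$-like theories, which Ref.~\cite{DI} also discards. Hypothesis III is a weaker form of the naturalness requirement of that paper, where all $\UU(1)$ factors acting on the Higgs or the third family must be absorbed into simple factors below about 10~TeV. I adopt it as an assumption. Multiplets other than $\cQ$ that have $K$-invariant masses among themselves can be dropped from $\cV$ without affecting I--IV. All the models of Ref.~\cite{DI} thus correspond to $N=0$.

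\subsection{The alternatives to the $U_1$ leptoquark}

Define $D=(\rep3,\rep1)_{-1/3}$, $L=(\rep1,\rep2)_{-1/2}$ and $E=(\rep1,\rep1)_{-1}$, and let $D^c$ and $L^c$ be the conjugates of the first two. The results are as follows.

\begin{enumerate}
\item[1.] {\em The threshold.}\\
Assume I--IV and $N\le 11$. Then either a $U_1$ gauge boson connects $q_3$ to a doublet with the quantum numbers of $\ell$, or
\be
N=10,\qquad X=D\oplus D^c\oplus L\oplus L^c ,
\label{eq:exception}
\ee
and $\cQ=(q_3,D)$ is a triplet of an electroweak factor $\SU(3)_L$.

\item[2.] {\em Uniqueness of the gauge group.}\\
In the second case of Result 1, suppose that $K$ commutes with the $\UU(2)^5$ acting on the two light families, and that the multiplet of $t^c$ is also neutral under all abelian factors. Then
\be
K=\big[\SU(3)_c\times\SU(3)_L\times\SU(3)_R\big]^\heavy\times
\big[\SU(3)_c\times\SU(2)_L\times\UU(1)_Y\big]^\light ,
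\label{eq:K}
\ee
or $K$ is the same group with a single, universal color factor. The only possible additions are abelian factors acting on the light families and on sterile fields, and factors acting on no fermions except sterile ones. The third family, $X$ and two sterile fields fill the representation $(\rep3,\rep3,\rep1)\oplus(\brep3,\rep1,\brep3)\oplus(\rep1,\brep3,\rep3)$ of trinification~\cite{Trin}.

\item[3.] {\em Any number of ordinary vector-like fermions.}\\
Assume I--III, and let $X$ consist of any number of the representations (\ref{eq:family}) and their conjugates. Then $K$ has a gauge boson inducing at least one of the transitions
\be
q_3\to\ell\ \ \text{via}\ \ U_1,\qquad
q_3\to D\ \ \text{via}\ \ (\rep1,\rep2)_{1/2},\qquad
q_3\to E\ \ \text{via}\ \ (\rep3,\rep2)_{7/6}.
\label{eq:three}
\ee
If $X$ contains no quark doublet, one of the first two occurs.
\end{enumerate}

Result 1 is optimal in three respects. First, the theory (\ref{eq:K}) satisfies I--IV and has no leptoquark, so the value $N=10$ is attained.

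Second, uniqueness fails at $N=12$. Take $\SU(3)_c\times\SU(2)_L\times\SU(2)'\times\UU(1)'$ with $Y=Y'+T'_3/3$. Replace $q_3$ by $(\rep3,\rep2,\rep2)_0\oplus(\brep3,\rep2,\rep1)_{1/6}$ and leave the other fermions unchanged. The anomalies are those of the SM, and I--IV hold with $X=(\rep3,\rep2)_{-1/6}\oplus(\brep3,\rep2)_{1/6}$.

Third, hypothesis IV cannot be dropped. Take $\SU(10)\times\SU(4)\times\SU(2)_L\times\SU(2)_R$ with fermions $(\rep{10}\oplus\rep4)\otimes\rep2_L$ and $(\brep{10}\oplus\brep4)\otimes\rep2_R$. Let $Y-T_{3R}$ equal $1/6$ on three color triplets in the $\rep{10}$ and $-3/2$ on its last component. Let it equal $(-\frac12,-\frac12,-\frac12,\frac32)$ on the colorless $\rep4$. This theory has $N=8$, and its only leptoquarks are $(\rep3,\rep1)_{5/3}$.

\section{Flavor non-universal gauge interactions}
\label{sec:proofs}

\subsection{The embedding of color}
\label{sec:color}

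The first step is to show that, under I and II, every colored irreducible multiplet or its conjugate has the form
\be
F\otimes R,\qquad F=(\rep3\otimes A)\oplus C .
\label{eq:FR}
\ee
Here $F$ is the fundamental representation of an $\SU(n)$ factor of $K$, and $R$ is an irreducible representation of the other factors. Color acts trivially on $A$, $C$ and $R$. Color embeddings with only singlets, triplets and antitriplets were classified by Gell-Mann, Ramond and Slansky~\cite{GRS}. The special case needed here has a short direct proof.

An irreducible multiplet is a tensor product of representations of the factors of $K$. Color acts on only one of these, since otherwise a sextet or an octet would appear. Call it $F$, and let $\mathfrak g$ be the complexified simple algebra acting on it. After conjugating if necessary, $F=(\rep3\otimes A)\oplus(\brep3\otimes\tilde A)\oplus C$ with $A\neq0$.

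By II, the colored elements of $\mathfrak g$ are octets, triplets and antitriplets. The subalgebra they generate is normalised by the color singlets. It is therefore a non-zero ideal, and equals $\mathfrak g$. Hence a non-zero subspace of $F$ that is stable under the colored elements is all of $F$.

Let $e_\alpha$ and $e^\alpha$ be dual color bases. A triplet of generators annihilates $\rep3\otimes A$ and acts on the rest as
\be
x_\alpha\, c=e_\alpha\otimes a\,c ,\qquad x_\alpha\,(e^\beta\otimes v)=\delta_\alpha^\beta\; b\,v ,
\ee
with linear maps $a:C\to A$ and $b:\tilde A\to C$. The antitriplets are the adjoints of the triplets. For two triplets and $\alpha\ne\beta$ one finds
\be
[x_\alpha,x'_\beta]\,(e^\beta\otimes v)=e_\alpha\otimes a\,b'\,v \qquad \text{(no sum)},
\ee
so II requires $ab'=0$. Let $\cM$ be the space of all the maps $a$, and let $\cM^\dagger A\subset C$ be the span of the images of their adjoints. Every $b^\dagger$ annihilates $\cM^\dagger A$, so the subspace $(\rep3\otimes A)\oplus\cM^\dagger A$ is stable. It follows that $\tilde A=0$ and $C=\cM^\dagger A$.

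The octets now have the form $t\otimes o$, with $t$ traceless and $o$ in a space $\cO\subset{\rm End}(A)$ that contains the identity. With $E_{\alpha\beta}$ the color matrix units,
\be
\begin{gathered}
{}[E_{12}\otimes o,\,E_{23}\otimes o']=E_{13}\otimes oo',\qquad
[E_{12}\otimes o,\,x_2(a)]=x_1(oa),\\
[x_1(a),\,x_2(a')^\dagger]=E_{12}\otimes aa'^\dagger .
\end{gathered}
\ee
Thus $\cO$ is an associative algebra, $\cO\cM\subset\cM$ and $\cM\cM^\dagger\subset\cO$. If $A_0\subset A$ is stable under $\cO$, these relations show that $(\rep3\otimes A_0)\oplus\cM^\dagger A_0$ is stable under $\mathfrak g$. So $\cO$ acts irreducibly, and $\cO={\rm End}(A)$ by Burnside's theorem.

The space $\cM$ is then closed under left multiplication by any matrix. Its elements have no common kernel, because $C=\cM^\dagger A$. Hence $\cM={\rm Hom}(C,A)$. This shows that $\mathfrak g$ contains all the colored elements of $\mathfrak{sl}(F)$. These generate $\mathfrak{sl}(F)$, which proves (\ref{eq:FR}).

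From now on $\cQ=F\otimes R$ is the multiplet of $q_3$. Each SM generator splits into a part in $\SU(n)$, which acts on $F$, and a remainder, which acts on the second factor. Generators of simple groups are traceless, so III gives
\be
\tr_F Y=0,\qquad \tr_R Y=0 .
\label{eq:trace}
\ee
Every multiplet charged under this $\SU(n)$ carries color, and so has the form just derived. Together these multiplets make up $(F\otimes P)\oplus(\bar F\otimes P')$, with $R\subset P$. The $\SU(n)^3$ and $\SU(n)^2\,Y$ anomalies vanish only if
\be
\dim P=\dim P',\qquad \tr_P Y+\tr_{P'}Y=0 .
\label{eq:anom}
\ee

\subsection{Counting the extra fermions}
\label{sec:count}

I now prove Result 1. Consider an irreducible SM representation of dimension $d$ in $\cV$ that is neither sterile nor listed in (\ref{eq:family}). It belongs to $X$ and needs a mass partner, so it {\em costs} $2d$ units of $N$. The only exceptions are colorless multiplets with $Y=0$ and odd $d$, which cost $d$. The costs of complex representations add, unless two of them are conjugate and can serve as each other's partner. I write $\rep d_y$ for a colorless multiplet of dimension $d$ and hypercharge $y$.

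An extra quark with non-zero isospin costs at least 12. For $N\le11$ there is thus at most one extra vector-like quark, an isosinglet, which costs 6. In particular, all color antitriplets are isosinglets. Since $P'\neq0$, the content of $\bar F\otimes P'$ shows that $\SU(2)_L$ acts trivially on $A$ and on $P'$. Hypothesis IV then gives $\dim A=1$, and leaves two possibilities for the isospin content of $R$.

\subsubsection*{The case $R=\rep2$}

By (\ref{eq:trace}), $Y=0$ on $R$, $Y=1/6$ on $A$, and $\tr_CY=-1/2$. If $C$ contains $\rep1_{-1/2}$, then $\cQ$ contains a doublet $\ell$, and the $\SU(n)$ generators connecting it to $q_3$ form a $U_1$. Suppose that $C$ does not contain $\rep1_{-1/2}$. I show that this leads to $N\ge12$.

Delete from $C$ the multiplets with $y=0$ and as many conjugate pairs as possible. The remaining {\em unpaired} multiplets satisfy $\sum d\,y=-1/2$. Each of them produces an extra multiplet $(\rep{d+1})_y$ in $C\otimes R$, at a cost $2(d+1)$, and these costs add. A single unpaired isosinglet would be $\rep1_{-1/2}$. The total cost is therefore at least 6, which leaves no room for an extra quark.

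All color triplets are then copies of $q$, so $Y=0$ on $P$. All antitriplets are $u^c$ or $d^c$, so $Y=\pm1/2$ on $P'$, and both signs occur because of (\ref{eq:anom}). Hence each $\rep d_y\subset C$ also produces the two multiplets $\rep d_{-y\pm1/2}$ in $\bar F\otimes P'$.

Only three sets of unpaired multiplets are not already excluded by the costs $2(d+1)$.
\begin{itemize}
\item {\em One multiplet $\rep d_y$, with $d\ge2$ and $y=-1/(2d)$.} The multiplets $(\rep{d+1})_y$, $(\rep{d-1})_y$ and $\rep d_{-y+1/2}$ are all extra. They cost $6d\ge12$.

\item {\em Two isosinglets, with $y+y'=-1/2$.} The two doublets in $\cQ$ cost 8. At least one of the two charges, say $y$, is not in $\mathbb Z+\frac12$. The fields $\rep1_{-y\pm1/2}$ then have non-integer hypercharge, and they are not conjugate to each other because $y\neq0$. They cost 4 more.

\item {\em A doublet $\rep2_y$ and an isosinglet $\rep1_{y'}$, with $2y+y'=-1/2$.} The multiplets $\rep3_y$ and $\rep2_{y'}$ cost 10. If $y\ne1$, the field $\rep1_y\subset\cQ$ is extra. If $y=1$, then $y'=-5/2$ and $\rep1_{-y'+1/2}=\rep1_3$ is extra. Either field costs 2 more.
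\end{itemize}
Each case contradicts $N\le11$, so the $U_1$ is present.

\subsubsection*{The case $R=\rep2\oplus\rep1$}

Now $\cQ$ contains the extra quark, and at most 5 units are left for colorless fields. The irreducible three-dimensional representation $R$ cannot be the adjoint of an $\SU(2)$, since it contains a doublet. It is thus the triplet of a factor $\SU(3)_L$. Write $Y=x$ on $A$ and $Y={\rm diag}(y,y,-2y)$ on $R$, with
\be
x+y=1/6 .
\ee
If $C=0$, Eq.~(\ref{eq:trace}) gives $x=0$ and $y=1/6$.

Any multiplet charged under $\SU(3)_L$ contains, along with its largest isospin $j$, also isospin $j-\frac12$. The same holds for its colored part. Since there is no second extra quark, $\cQ$ is the only colored multiplet of this kind.

Decompose the colorless states charged under $\SU(3)_L$, including $C\otimes R$, into pieces $r\otimes\rep d_z$. Here $r$ is an irreducible representation of $\SU(3)_L$, and $\rep d_z$ describes the parts of isospin and hypercharge that lie outside this factor. The cubic anomaly requires
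\be
\sum d\;{\cal A}(r)=-3,\qquad {\cal A}(\rep3)=1,\quad {\cal A}(\rep6)=7,\quad {\cal A}(\rep8)=0 .
\label{eq:cubic}
\ee
A half-integer isospin of $3/2$ or more costs at least 8, so every piece has $j\le1$. Up to conjugation, this leaves $\rep3\otimes\rep1$, $\rep3\otimes\rep2$, $\rep6\otimes\rep1$ and $\rep8\otimes\rep1$.

Each of the last three contains an isotriplet. The 5 available units allow only one isotriplet, with $Y=0$, and then no extra doublet. In that case $\cV$ has exactly three colorless doublets, all with $Y=-1/2$. Every piece uses at least one of them. The three options fail as follows.
\begin{itemize}
\item For $\rep8\otimes\rep1$ one needs $z=0$, and its two doublets then have opposite hypercharges.
\item For $\rep6\otimes\rep1$ or its conjugate, at most two further terms $\pm1$ appear in (\ref{eq:cubic}). They cannot turn $\pm7$ into $-3$.
\item For $\rep3\otimes\rep2$ or its conjugate, the only solution of (\ref{eq:cubic}) is $(\brep3\otimes\rep2_z)\oplus(\brep3\otimes\rep1_{z'})$. No piece has $r=\rep3$, so $C=0$ and $y=1/6$. The isotriplet has $Y=z-y=0$. The doublet in the same piece then has $Y=z+2y=+1/2$, a contradiction.
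\end{itemize}

We are left with $k$ pieces $\rep3\otimes\rep1_z$ and $k+3$ pieces $\brep3\otimes\rep1_z$, each containing one doublet. The $\SU(3)_L^2\,Y$ anomaly gives $3x+\sum z=0$. The hypercharges of these $2k+3$ doublets therefore add up to
\be
\sum z-3y=-3(x+y)=-\tfrac12 .
\label{eq:sum}
\ee
But $\cV$ has at most five colorless doublets, and the hypercharges of all of them add up to $-3/2$. So some colorless doublet is missing from the sum (\ref{eq:sum}). This forces $k=0$ and the presence of an extra pair of doublets. Hence $C=0$, $y=1/6$, the extra quark is $D$, and $N=10$.

No room is left for extra charged isosinglets. The isosinglets in the three antitriplets thus have $Y=z+1/3\in\{0,1\}$. Together with $\sum z=0$, this gives $z=(\frac23,-\frac13,-\frac13)$. The doublets have $Y=z-\frac16=(\frac12,-\frac12,-\frac12)$, so the extra pair is $L\oplus L^c$. This completes the proof of Result 1.

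\subsection{From accidental $\UU(2)^5$ to trinification}

Under the assumptions of Result 2, $K$ preserves each of the five light species, and also the space of $\UU(2)^5$ singlets. A light species has a single value of isospin, so it is neutral under $\SU(3)_L$. The $\UU(2)^5$ singlets consist of $\cQ$, the three lepton antitriplets found above, the fields $t^c$, $b^c$, $D^c$, and further sterile fields.

Write the multiplet of $t^c$ as $\bar F'\otimes R'$. To cancel the anomaly of its color factor, $F'$ must occur in $\cQ$ or in the light quark doublets. Neither contains colorless states, and $\SU(2)_L$ must act trivially on $F'$. Both options give $F'=\rep3$. Since $\tr_{R'}Y=0$, the multiplet contains all of $t^c$, $b^c$ and $D^c$. The spectrum of $Y$ on $R'$ is $(-\frac23,\frac13,\frac13)$, which is not that of an $\SU(2)$ generator. So $R'$ is the antitriplet of a new factor $\SU(3)_R$.

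Hypercharge is not constant on a multiplet charged under $\SU(3)_R$. This factor therefore acts neither on a light species nor on a multiplet made only of sterile fields. Its anomaly can cancel only if the three lepton antitriplets combine into $(\rep1,\brep3,\rep3)$. The $\SU(3)_L^2\,\UU(1)$ anomalies then make this multiplet neutral under all abelian factors.

The light quark doublets cannot form the fundamental of an $\SU(6)$, since all antitriplets are isosinglets. So each of $\cQ$, the $t^c$ multiplet, and the light $q$, $u^c$, $d^c$ is charged under one color $\SU(3)$. Their anomalies are $3,-3,4,-2,-2$. The only way to split these numbers into sets with zero sum is $\{3,-3\}$ and $\{4,-2,-2\}$. Color is thus either universal or deconstructed as in (\ref{eq:K}).

Finally, the light $q$ and $\ell$ are doublets of $\SU(2)$ factors that act on no other fermion. The $\SU(2)^2\,Y$ anomaly forces these factors to coincide. Any other generator acts on each light species as a number, by Schur's lemma. This proves Result 2.

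\subsection{Any number of vector-like fermions}

Under the assumptions of Result 3 no fermion has isospin above $1/2$. So $\SU(2)_L$ acts on only one of the two factors of $\cQ=F\otimes R$. Moreover, every color-triplet doublet has $Y=1/6$.

Suppose first that $\SU(2)_L$ acts on $F$. Then $Y$ is constant on $R$, and it vanishes there by (\ref{eq:trace}). So $F$ contains $q$ and, being traceless, also a color triplet or singlet of negative hypercharge. The only candidates are $\ell$, $D$ and $E$. As $\SU(n)$ connects any two states of $F$, one of the transitions (\ref{eq:three}) occurs. In this case $\bar F\otimes P'$ contains a conjugate quark doublet, which must belong to $X$.

Suppose instead that $\SU(2)_L$ acts on $R$. Then $Y$ takes a single value $x$ on $A$, and a single value $y=\frac16-x$ on the doublets of $R$. The isosinglet quarks have hypercharge $\frac23$ or $-\frac13$, so the isosinglets of $R$ have $Y=y\pm\frac12$. There are two cases.
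\begin{itemize}
\item {\em The value $y-\frac12$ occurs.} No doublet state of $R$ can be annihilated by all the generators that lower $Y$. Otherwise, by ordering these generators to the right, one sees that it would generate an invariant subspace with $Y\ge y$, against irreducibility. So a colorless generator takes $q_3$ to $D$. The corresponding gauge boson is $(\rep1,\rep2)_{1/2}$.
\item {\em The value $y-\frac12$ does not occur.} Then $\tr_RY=0$ gives $y\le0$, hence $x>0$. Since $\tr_FY=0$, the space $C$ contains a state of negative hypercharge. Its product with a doublet of $R$ is a colorless doublet of negative hypercharge, which can only be $\ell$. The $\SU(n)$ generators connecting it to $q_3$ form a $U_1$.
\end{itemize}
This proves Result 3.

\section{A model without leptoquarks and future prospects}
\label{sec:model}

\subsection{Third-family trinification}

Flavor-universal trinification is an old idea~\cite{Trin}, and it has been studied at the TeV scale~\cite{PSV}. Here I show that its restriction to the third family, Eq.~(\ref{eq:K}), produces the flavor structure sought in Refs.~\cite{Isidori,DI}. The light families carry their SM charges under the $\light$ factors. The other fields are listed in Table~\ref{tab:fields}. Hypercharge is
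\be
Y=Y^\light+{\rm diag}\big(\tfrac16,\tfrac16,-\tfrac13\big)_L+{\rm diag}\big(\tfrac23,-\tfrac13,-\tfrac13\big)_R .
\ee

\begin{table}[t]
\centering
\begin{tabular}{llcc}
\hline
 & Field & $[\SU(3)_c\times\SU(3)_L\times\SU(3)_R]^\heavy$ & $[\SU(3)_c\times\SU(2)_L\times\UU(1)_Y]^\light$\\
\hline
Fermions & $\cQ$ & $(\rep3,\rep3,\rep1)$ & $(\rep1,\rep1)_0$\\
 & $\cQ^c$ & $(\brep3,\rep1,\brep3)$ & $(\rep1,\rep1)_0$\\
 & $\Psi$ & $(\rep1,\brep3,\rep3)$ & $(\rep1,\rep1)_0$\\
 & $S,\,S'$ & $(\rep1,\rep1,\rep1)$ & $(\rep1,\rep1)_0$\\
\hline
Scalars & $\Phi,\,\Phi'$ & $(\rep1,\brep3,\rep3)$ & $(\rep1,\rep1)_0$\\
 & $\Omega$ & $(\rep3,\rep1,\rep1)$ & $(\brep3,\rep1)_0$\\
 & $\Sigma_L$ & $(\rep1,\rep3,\rep1)$ & $(\rep1,\rep2)_{-1/6}$\\
 & $\Sigma_u$ & $(\rep1,\rep1,\rep3)$ & $(\rep1,\rep1)_{-2/3}$\\
 & $\Sigma_d$ & $(\rep1,\rep1,\rep3)$ & $(\rep1,\rep1)_{1/3}$\\
\hline
\end{tabular}
\caption{Fields of the model, apart from the two light families.}
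\label{tab:fields}
\end{table}

Regard $\Phi$, $\Phi'$ and $\Psi$ as matrices, with an $\SU(3)_R$ row index and an $\SU(3)_L$ column index. The vacuum expectation values
\be
\Phi^3{}_3=f,\quad \Phi'^{\,2}{}_3=f',\quad \Omega=w_c\,\mathbb I,\quad
(\Sigma_L)^a{}_i=w_L\,\delta^a_i,\quad \Sigma_u^1=w_u,\quad \Sigma_d^2=w_d
\label{eq:vevs}
\ee
break $K$ to the SM group.\footnote{Up to gauge transformations and three phases, (\ref{eq:vevs}) is the unique solution of the following quadratic conditions. The norms of the fields are fixed; $\Omega^\dagger\Omega$ and $\Sigma_L^\dagger\Sigma_L$ are proportional to the identity; the $2\times2$ minors of the $6\times3$ matrix formed by $\Phi$ and $\Phi'$ vanish; and so do $\Phi^\dagger\Phi'$, $\Phi\Sigma_L$, $\Sigma_u^\dagger\Phi$, $\Sigma_u^\dagger\Phi'$, $\Sigma_d^\dagger\Phi$ and $\Sigma_u^\dagger\Sigma_d$. The sum of the squares of these conditions is a renormalisable potential minimised by (\ref{eq:vevs}). The three phases are those of the invariants $\det\Omega$, $\Sigma_L\Sigma_L\Phi'^\dagger\Sigma_d$ and $\Sigma_u\Sigma_d\Phi\Sigma_L^\dagger\Sigma_L^\dagger$. They are fixed by adding these operators, the last of which has dimension five.}
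The first two leave an SM-like group acting on the third family, and the link fields tie it to that of the light families.

As in the Pati-Salam case~\cite{GS}, the tau neutrino is kept light by an inverse seesaw~\cite{MV}, which needs an approximate global symmetry. I assign charge $-1$ to $S$ and $\Phi'$, charge $-1/3$ to the three $\Sigma$ fields, and the usual $B-L$ to the light families. Adding the generators ${\rm diag}(1,1,-2)/3$ of $\SU(3)_L$ and $\SU(3)_R$ gives an unbroken $B-L$. The renormalisable fermion couplings are then
\be
-\cL=y_q\,\cQ^c\Phi\,\cQ+\frac{y_\ell}{2}\,\epsilon_{\alpha\beta\gamma}\epsilon^{abc}\,\Psi^\alpha{}_a\Psi^\beta{}_b\Phi^\gamma{}_c
+\kappa\,S\,\tr(\Phi'^\dagger\Psi)+\kappa' S'\,\tr(\Phi^\dagger\Psi)+\frac m2\,S'S'+{\rm h.c.}
\label{eq:Yuk}
\ee

The light families are absent from (\ref{eq:Yuk}) because of gauge invariance alone. The product of a light fermion with another light fermion, or with $S$ or $S'$, is neutral under the $\heavy$ factors, while no scalar is. Its product with $\cQ$, $\cQ^c$ or $\Psi$ has $Y^\light\ne0$ and is charged under two of the $\heavy$ factors, and again no scalar has this property. So $\UU(2)^5$ is an accidental symmetry of the renormalisable Lagrangian. The same holds for baryon number, since every scalar has zero total color triality.

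The electroweak symmetry is broken by $\Phi^1{}_1=v_u$ and $\Phi^2{}_2=v_d$. Equation (\ref{eq:Yuk}) gives, up to signs,
\be
m_t=y_qv_u,\qquad m_b=y_qv_d,\qquad m_\tau=y_\ell v_d,\qquad M_D=y_qf,\qquad M_L=y_\ell f ,
\label{eq:masses}
\ee
so the top-bottom splitting requires $v_u\gg v_d$. The sterile components $\Psi^2{}_3$ and $\Psi^3{}_3$ pair with $S$ and $S'$, and the tau neutrino remains massless. Small soft terms $SS$ and $SS'$ give it a mass and allow the lightest new state to decay.

The other quark Yukawa couplings arise from operators generated at a higher scale $\Lambda$:
\be
\frac{1}{\Lambda^2}\,\cQ^c\Phi\,\Sigma_L\Omega\,q_i,\qquad
\frac{1}{\Lambda^2}\,u^c_j\,\Omega^\dagger\Sigma_u^\dagger\Phi\,\cQ,\qquad
\frac{1}{\Lambda^2}\,u^c_j\,\Sigma_u^\dagger\Phi\,\Sigma_L\,q_i ,
\ee
with $i,j=1,2$, and the same with $u\to d$. In terms of $\epsilon_a=w_a/\Lambda$, and in $2+1$ block form,
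\be
Y_{u,d}\sim\begin{pmatrix}\epsilon_L\epsilon_{u,d}&\epsilon_c\epsilon_L\\ \epsilon_c\epsilon_{u,d}&1\end{pmatrix}.
\ee
This is the texture of model 4 of Ref.~\cite{DI}, one of the two retained there. For example, $\epsilon_L\sim0.3$, $\epsilon_c\sim0.1$ and $\epsilon_{u,d}\sim0.03$ give $|V_{cb}|\sim0.03$ and $m_2/m_3\sim10^{-2}$, with right-handed mixing ten times smaller than $|V_{cb}|$. The operator $e^c_j\,\Sigma_d^\dagger\Phi\,\Sigma_L\,\ell_i$ gives the light charged leptons their masses. As in Ref.~\cite{DI}, the splitting of the first two families is left to higher scales.

The theory has a semi-simple completion, $\SU(3)^3\times\SU(3)^3$, in which the light families are trinified at a higher scale and the link fields are components of bifundamentals. Hypercharge is then quantised, and every gauge boson is a color singlet or octet.

\subsection{Future prospects}

Result 3 shows that the leptoquark is more robust than its original derivation suggests. Both alternatives in (\ref{eq:three}) involve gauge bosons that are weak doublets. If $\SU(2)_L$ is universal, or is merely split into several $\SU(2)$ factors, no such bosons exist. The $U_1$ then survives the addition of any number of ordinary vector-like fermions. It also cannot be weakly coupled. The matching condition $1/g_s^2=\sum_k j_k/g_k^2$, with positive integer embedding indices $j_k$, implies that its gauge coupling is at least $g_s$.

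In the minimal alternative color may remain universal, but $\SU(2)_L$ must be deconstructed. The spectrum includes a weak triplet $W'$ and the doublet $\Xi\sim(\rep1,\rep2)_{1/2}$. In the model above their masses are
\be
M_{W'}^2=\big(g_{3}^2+g_{12}^2\big)\,w_L^2,\qquad
M_\Xi^2=\frac{g_{3}^2}{2}\,\big(f^2+f'^2+w_L^2\big),\qquad
\frac1{g_L^2}=\frac1{g_{3}^2}+\frac1{g_{12}^2},
\ee
where $g_3$ and $g_{12}$ are the couplings of $\SU(3)_L^\heavy$ and $\SU(2)_L^\light$. Combining these with (\ref{eq:masses}) gives two tree-level predictions,
\be
\frac{M_L}{M_D}=\frac{m_\tau}{m_b}\approx0.8,\qquad
M_D<\frac{\sqrt2\,y_q}{g_L}\,M_\Xi\lesssim 2M_\Xi ,
\ee
with running parameters evaluated at the breaking scale. The new fermions therefore cannot be decoupled from the gauge bosons. This model offers no leptoquark explanation of the anomalies in semileptonic $B$ decays.

I have not performed a global fit or computed the tuning of the Higgs mass, but existing studies indicate what to expect. For deconstructed $\SU(2)_L$, triplet masses below about 9~TeV are excluded~\cite{DGMR}. Instanton-induced proton decay limits the couplings of third-family $\SU(2)_L$ and $\SU(2)_R$ factors to about 1.3 and 1.5, for breaking at 10~TeV~\cite{DP}. These numbers were obtained for $\SU(2)$ factors and are only a guide here. The same effects constrain model 4 of Ref.~\cite{DI}. I therefore expect a tuning comparable to that model, and larger than in models with universal $\SU(2)_L$.

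\section{Conclusion}

Whether semi-simple flavor deconstruction implies a vector leptoquark depends on the number of fermions. Under hypotheses I--IV, it does so for every gauge group if there are fewer than ten extra non-sterile Weyl fields. With ten, a vector-like down quark and a vector-like lepton doublet provide the only exception below twelve. Accidental $\UU(2)^5$ and the embedding of the right-handed top then single out third-family trinification, which yields the desired quark Yukawa texture with no leptoquark at any scale. With any number of ordinary vector-like fermions, the third-family quark doublet still couples either to a $U_1$ or to a weak-doublet gauge boson. A full test of the framework must therefore cover both signatures. Theories with diquark gauge couplings, in which the proton is protected by other means, and theories with higher color representations are not covered by these results.

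\end{document}
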